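\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cmax}{C_{\max}}
\newcommand{\Ctwo}{C^{(2)}}
\newcommand{\Ctwomax}{C^{(2)}_{\max}}

\title{Locality at Every Density:\\ Optimal Local Estimation of the 2-Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borgs and Zhao proved that the size of the 2-core of a percolated graph, and of its largest component, can be estimated from bounded neighborhoods. They assume weak expansion, local convergence, bounded average degree and a non-critical percolation parameter, and they obtain no bound on the neighborhoods. We show that expansion is the only hypothesis needed, and we determine the cost. Let edges on $n$ vertices be present independently with arbitrary probabilities, and suppose that every cut with at least $\eps n$ vertices on each side has more than $\delta n$ edges in expectation, where $\delta\le\eps$. Then both sizes can be estimated within $O(\eps n)$ from $(1/\eps)^{O(\eps/\delta)}$ queries, provided $n\ge e^{O(1/\delta)}$. Both bounds are optimal up to the constants in the exponents. For the entire 2-core, expansion is not needed either when the edge probabilities are bounded away from one.

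We also answer two questions of Borgs and Zhao. The giant component inherits weak expansion, and for $k\ge3$ the size of the $k$-core is not local, even on bounded degree expanders that converge to a tree. In place of sprinkling, our proof compares percolation clusters with first-passage balls.
\end{abstract}

\section{Introduction}

The 2-core $\Ctwo$ of a graph is its largest subgraph of minimum degree at least two. Its size is a global quantity. A long path and a long cycle look alike from almost every vertex, yet the 2-core of the first is empty and that of the second is the whole graph. When a network is too large to read, one would still like to estimate the size of $\Ctwo$, and of its largest component $\Ctwomax$, by looking around a few random vertices.

Borgs and Zhao \cite{BZ} showed that this is possible for the graph $G_n(p)$ obtained by keeping each edge of $G_n$ with probability $p$, under four hypotheses:
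\begin{enumerate}[itemsep=0pt]
\item the graphs $G_n$ form a weak expander sequence;
\item they converge locally;
\item they have bounded average degree;
\item $p$ differs from the critical probability $p_c$ of the local limit.
\end{enumerate}
For each accuracy, neighborhoods of some fixed size suffice once $n$ is large enough. As the authors point out, their argument bounds neither this size nor the required $n$. We therefore ask:
\begin{center}
\emph{Which of these hypotheses are needed, and how far must a local algorithm look?}
\end{center}
We show that the last three can be dropped, and we find the order of both bounds on the logarithmic scale.

We work with a general random graph. Let $V$ be a set of $n$ vertices and let $\bp=(p_e)$ assign a probability to each pair of vertices. In the graph $\omega$, each pair $e$ is an edge (is \emph{open}) with probability $p_e$, independently. For disjoint $A,B\subseteq V$ put
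\[
w(A,B)=\sum_{a\in A,\,b\in B}p_{ab}.
\]
The size $|H|$ of a graph is its number of vertices, and $\Cmax$ is a largest component of $\omega$.

To describe the algorithm, call an edge $vu$ \emph{pendant at $v$} if, after its deletion, the component of $u$ is a finite tree that does not contain $v$. A vertex is in the 2-core exactly when at least two of its edges are not pendant at it. Call $vu$ a \emph{$K$-twig at $v$} if it is pendant at $v$ and the tree has fewer than $K$ vertices. Define
\begin{align*}
Z_K&=\{v:\text{ at least two edges at $v$ are not $K$-twigs at $v$}\},\\
\Lambda_K&=\{v:\text{ the component of $v$ has at least $K$ vertices}\}.
\end{align*}
Membership in either set can be decided locally, and $\Ctwo\subseteq Z_K$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1.} \emph{Input:} a graph and integers $K,T$.
\begin{enumerate}[itemsep=0pt,topsep=3pt]
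\item Sample $T$ vertices independently and uniformly.
\item For each sampled $v$, test its edges one at a time by breadth first search, until two are found that are not $K$-twigs or none remain. Also test whether $v\in\Lambda_K$.
\item Return the fraction $I^{(2)}$ of samples in $Z_K$ and the fraction $I^{(2,\infty)}$ of samples in $Z_K\cap\Lambda_K$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{remark}
This is the algorithm of \cite{BZ} with a separate budget for each branch, so that one nearby vertex of high degree cannot use up the whole budget. Testing an edge takes $O(K)$ adjacency queries. A graph has fewer than $n$ bridges, so a random vertex has at most two twigs on average. Testing membership in $\Lambda_K$ takes $O(K^2)$ queries. The expected cost is thus $O(K^2T)$, whatever the degrees.
\end{remark}

Our only assumption is the cut condition of \cite{BZ}, applied to expected edge counts.

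\begin{definition}
An \emph{$(\eps,\delta)$-cut} of $\bp$ is a set $A\subseteq V$ with $\eps n\le|A|\le(1-\eps)n$ and $w(A,V\setminus A)\le\delta n$. A graph is identified with its indicator function on pairs. A possibly random sequence $G_n$ is a \emph{weak expander sequence} if for every $\eps\in(0,1/2)$ there is $\delta>0$ such that, with high probability (whp), $G_n$ has no $(\eps,\delta)$-cut.
\end{definition}

If $G$ has no $(\eps,\delta)$-cut and $p>0$, the probabilities that define $G(p)$ have no $(\eps,p\delta)$-cut. The condition survives decreasing $\delta$, so we assume throughout that $0<\delta\le\eps\le1/10$.

\subsection{Main results}

\begin{theorem}[Local algorithm for the 2-core]\label{thm:alg}
Suppose that $\bp$ has no $(\eps,\delta)$-cut and that
\begin{equation}\label{eq:range}
n\ge e^{800/\delta},\qquad (1/\eps)^{400\eps/\delta}\le K\le\eps n .
\end{equation}
If $T\ge\eps^{-2}\log(4/\eps)$, then with probability at least $1-\eps$ the output of Algorithm 1 on $\omega$ satisfies
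\[
\Big|\frac{|\Ctwo|}{n}-I^{(2)}\Big|\le20\eps
\qquad\text{and}\qquad
\Big|\frac{|\Ctwomax|}{n}-I^{(2,\infty)}\Big|\le20\eps .
\]
\end{theorem}

We have not optimized the constants. For expanders and large-set expanders one can take $\delta$ proportional to $\eps$, so the cost is polynomial in $1/\eps$, also at criticality. The theorem rests on the following description of $\omega$.

\begin{theorem}[Structure of the giant and the 2-core]\label{thm:structure}
Suppose that $\bp$ has no $(\eps,\delta)$-cut and that \eqref{eq:range} holds. With probability at least $1-\exp(-e^{-400/\delta}n)$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $|\Lambda_K\setminus\Cmax|\le11\eps n$;
\item $|Z_K\setminus\Ctwo|\le6\eps n$;
\item every partition of $\Cmax$ into two parts of size at least $3\eps n$ is crossed by at least $e^{-400/\delta}n$ open edges.
\end{enumerate}
\end{theorem}

By (c), whenever percolation on a weak expander sequence has a component of linear size whp, these components again form a weak expander sequence. This answers a question of \cite{BZ}. For the entire 2-core, expansion matters only when some edge probabilities are close to one.

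\begin{theorem}[The entire 2-core without expansion]\label{thm:entire}
If $p_e\le1-\eta$ for all $e$, where $\eta>0$, then for all $n$ and all $K\ge2$,
\[
\E|Z_K\setminus\Ctwo|=O\Big(n\Big(\frac{\log K}{\eta^2K}\Big)^{1/3}\Big),
\]
with an absolute implied constant.
\end{theorem}

The path and the cycle show that $\eta=0$ must be excluded. To return to the setting of \cite{BZ}, let $(G,o)$ be a random locally finite rooted graph. Let $\zeta^{(2)}(p)$ be the probability that $o$ is in the 2-core of $G(p)$, and $\zeta^{(2,\infty)}(p)$ the probability that it is in an infinite component of that 2-core.

\begin{corollary}[Size of the 2-core]\label{cor:limit}
Let $G_n$ be a weak expander sequence that converges locally in probability to $(G,o)$. For every $p\in[0,1]$, in probability,
\[
\frac1n|\Ctwo(G_n(p))|\to\zeta^{(2)}(p),\qquad
\frac1n|\Ctwomax(G_n(p))|\to\zeta^{(2,\infty)}(p),
\]
and the original algorithm of \cite{BZ} estimates both quantities to any fixed accuracy. If $p<1$, the statements about $\Ctwo$ hold without weak expansion.
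\end{corollary}

Neither condition in \eqref{eq:range} can be weakened beyond the constant in its exponent. Below, a \emph{query} either samples a uniform vertex or lists the neighbors of a vertex already seen, and vertices carry random labels.

\begin{theorem}[Optimality]\label{thm:lower}
There are constants $c>0$ and $p\in(0,1)$ such that the following hold whenever $\eps\le c$ and $\delta\le c\eps$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For infinitely many $n$ there are $n$-vertex graphs $G,G'$ of maximum degree $5$, without $(\eps,\delta/p)$-cuts, such that whp
\[
|\Cmax(G(p))|=o(n),\qquad|\Ctwomax(G'(p))|\ge\sqrt\eps\,n/16,
\]
and no algorithm making at most $(1/\eps)^{c\eps/\delta}$ queries distinguishes $G(p)$ from $G'(p)$ with advantage more than $1/50$.
\item There is $\bp$ without $(\eps,\delta)$-cuts, on $n\ge e^{c/\delta}$ vertices, for which with probability at least $1/2$ two different components of $\omega$ each contain a clique on $n/4$ vertices.
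\end{enumerate}
\end{theorem}

Borgs and Zhao also asked about the $k$-core for $k\ge3$. Here the answer is negative. The \emph{edge expansion} of a graph is the minimum of $e(A,A^c)/|A|$ over nonempty sets with $|A|\le n/2$, where $e(A,A^c)$ counts the edges leaving $A$.

\begin{theorem}[The $k$-core is not local]\label{thm:kcore}
For every $k\ge3$ there are $p_0<1$ and two sequences $G_n,G_n'$ of graphs, with maximum degree $k+1$ and edge expansion bounded away from zero, such that:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item both converge locally to the $(k+1)$-regular tree if $k\ge4$, and to the $(3,4)$-biregular tree if $k=3$;
\item for every $p\in[p_0,1]$, the $k$-core of $G_n(p)$ is empty, while whp that of $G'_n(p)$ contains at least half of the vertices.
\end{enumerate}
\end{theorem}

\medskip\noindent{\bf Proof ideas.}
Sprinkling compares two values of $p$, so it needs a continuity point. We work at a single value and estimate the weight $w$ between distinct clusters in two ways. A change of measure shows that this weight is exponentially unlikely to be linear in $n$. On the other hand, expansion forces first-passage balls around large clusters to collide within a bounded time $t$. Our main new tool, Lemma~\ref{lem:growth}, says that growing a cluster for time $t$ increases the probability of reaching any given vertex by a factor of at most $e^t$. So large distinct clusters would already have linear weight between them. The resulting bound is strong enough to survive adversarial edge deletions, after which the statements about the 2-core are deterministic. The optimal exponent comes from growing about $1/\eps$ clusters at once, each only to size $\eps n$.

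\medskip\noindent{\bf Open directions.}
We do not know the best constant in the exponent of $K$, or the best exponent in Theorem~\ref{thm:entire}. The graphs $G_n$ of Theorem~\ref{thm:kcore} contain dense sets of sublinear size. It would be interesting to know whether the $k$-core is local, away from its jumps, when small sets expand almost optimally.

\subsection{Related works}

Alon, Benjamini and Stacey \cite{ABS04} proved uniqueness of the giant component on bounded degree expanders, and its appearance has a sharp threshold \cite{BBLR}. Locality of the threshold was shown in \cite{BNP,Sarkar,RenSun}. Krivelevich, Lubetzky and Sudakov \cite{KLS} found the sizes of the giant and its 2-core on regular expanders of large girth. Alimohammadi, Borgs and Saberi \cite{ABS23,ABS22} proved that the size of the giant is local on large-set expanders for $p\ne p_c$, and gave a sampling algorithm for it. Their work and its extension \cite{BZ} are the closest to ours. For the giant alone, the case $p=p_c$ can also be approached through the absence of critical percolation on nonamenable unimodular graphs \cite{BLPS,AL}. That route needs a local limit and gives no rate.

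Van der Hofstad \cite{vdH} gave a necessary and sufficient condition for the giant to be local. Dhara, Pandey and Schulman \cite{DPS} recently did the same for the cores of general deletion processes. Our results verify conditions of this type for the 2-core, and show that expansion does not imply them for higher cores. The inheritance of isoperimetry by supercritical clusters has recently been studied for infinite transitive graphs \cite{DERST,DLRSV} and for finite graphs under other expansion hypotheses \cite{DKKM}.

Several ingredients below are adapted from earlier work. Lemma~\ref{lem:akn} is an exponential form of the argument of Aizenman, Kesten and Newman \cite{AKN}, which also underlies Hutchcroft's two-ghost inequality \cite{Hut}. To make it independent of the degrees we expose only the edges relevant to Kruskal's algorithm, as in the sampling lemma of Karger, Klein and Tarjan \cite{KKT}. The thinning step in Proposition~\ref{prop:robust} goes back to \cite{ACCFR}, and the removal of a maximal non-expanding set in Lemma~\ref{lem:collide} is a standard device. Theorem~\ref{thm:kcore} is inspired by spatial coupling \cite{KRU,HMU}, in which a small boundary starts a wave of peeling. We let the layers grow geometrically so that the graph is an expander.

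\section{Preliminaries}

For $R\subseteq V$, let $C(R)$ be the union of the components of $\omega$ that meet $R$. We write $R\nleftrightarrow R'$ if $C(R)\cap C(R')=\emptyset$, and $\E[X;\cE]$ for $\E[X\mathbf 1_{\cE}]$. The number of $q$-tuples of disjoint subsets of $V$ of total size at most $n/k$ is
\begin{equation}\label{eq:count}
\sum_{j\le n/k}\binom nj q^j\le(qk)^{n/k}\sum_j\binom nj k^{-j}\le(eqk)^{n/k}.
\end{equation}

\medskip\noindent{\bf The forest outside the 2-core.}
The description of $\Ctwo$ by pendant edges holds in every locally finite graph. Indeed, a subgraph containing a pendant edge has a vertex of degree one. Conversely, suppose that $v$ has two non-pendant edges and $vu$ is one of them. Then $uv$ is not pendant at $u$, and $u$ has another non-pendant edge. So the vertices with two non-pendant edges span a subgraph of minimum degree at least two.

The 2-core of a connected graph is connected. In a finite graph, the remaining vertices form trees, each of which is either a whole component or is attached to the 2-core by one edge. Root the former arbitrarily and orient the latter towards the 2-core. Let $Y_K$ be the set of vertices outside the 2-core that have at least $K$ descendants, counting themselves.

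\begin{lemma}\label{lem:forest}
We have $Z_K\setminus\Ctwo\subseteq Y_K$, and $Y_K$ can be partitioned into at most $n/K$ descending paths.
\end{lemma}
\begin{proof}
A vertex of $Z_K\setminus\Ctwo$ has at most one parent, so an edge to one of its children is not a $K$-twig. That child has at least $K$ descendants. For the second claim, let each vertex of $Y_K$ choose one child in $Y_K$ if it has any. This partitions $Y_K$ into descending paths. Their bottom vertices have no child in $Y_K$, so they have disjoint sets of descendants, each of size at least $K$.
\end{proof}

\noindent{\bf First-passage balls.}
Give each pair $e$ an exponential length $\tau_e$ of rate $p_e$, with $\tau_e=\infty$ if $p_e=0$. The lengths are independent of each other and of $\omega$. Let $d_\tau$ be the resulting distance. For $S\subseteq U\subseteq V$, let $\cN_t^U(S)$ be the set of vertices joined to $S$ by a path in $U$ of length at most $t$. We omit $U$ when $U=V$. By memorylessness, $t\mapsto\cN_t^U(S)$ is a Markov chain which, in state $D$, adds each $y\in U\setminus D$ at rate $w(D,\{y\})$.

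\begin{lemma}\label{lem:birth}
Let $|S|\ge a$. Suppose that $w(D,U\setminus D)\ge b_{|D|}\ge b>0$ for every $D\subseteq U$ with $a\le|D|\le a'$, and put $L=\sum_{a\le i\le a'}1/b_i$. Then
\[
\Pp(|\cN_t^U(S)|\le a')\le e^{-b(t-2L)/2}.
\]
\end{lemma}
\begin{proof}
The time needed to exceed size $a'$ is dominated by a sum of independent exponential variables $X_i$ of rates $b_i$. We have $\E e^{bX_i/2}=(1-b/(2b_i))^{-1}\le e^{b/b_i}$. Now apply Markov's inequality.
\end{proof}

\section{Separation of large clusters}

In this section $\bp$ is arbitrary. We show that if first-passage balls around large sets collide quickly, then large clusters of $\omega$ are exponentially unlikely to be distinct.

\subsection{The weight between distinct clusters}

\begin{lemma}\label{lem:akn}
For all $R,R'\subseteq V$ and $0\le\theta\le1/6$,
\[
\E\big[e^{\theta w(C(R),C(R'))};\,R\nleftrightarrow R'\big]\le e^{9\theta^2n}.
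\]
\end{lemma}
\begin{proof}
Fix a linear order on the pairs. Call $e$ \emph{active} if its ends are not joined by a path of open pairs preceding $e$. The open active pairs form a forest, so there are fewer than $n$ of them. For $S\subseteq V$, let $Q_S(\omega)$ be the set of active pairs with an end in $C(S)$, and put
\[
M_S=\sum_{e\in Q_S}(\omega_e-p_e),
\]
where $\omega_e$ is the indicator that $e$ is open.

We claim that $Q_S(\omega')=Q_S(\omega)$ whenever $\omega'$ agrees with $\omega$ on $Q_S(\omega)$. Let $D$ be the set $C(S)$ in $\omega$. All pairs between $D$ and $V\setminus D$ are closed and active in $\omega$. Hence they are closed in $\omega'$, and so active in $\omega'$. Now go through the pairs $e$ inside $D$ in order. Inductively, the open pairs preceding $e$ generate the same partition of $D$ in both configurations. So $e$ is either active in both, in which case it has the same state, or inactive in both, in which case it changes neither partition. Thus $C(S)=D$ also in $\omega'$, and the claim follows.

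By the claim, the cylinders $\{\omega':\omega'=\omega\text{ on }Q_S(\omega)\}$ partition the space of configurations. For $|\lambda|\le1/2$, sum their probabilities under the product measure with parameters $(1+\lambda)p_e/(1+\lambda p_e)$. This gives
\[
\E\prod_{e\in Q_S}\frac{(1+\lambda)^{\omega_e}}{1+\lambda p_e}=1 .
\]
Since $\log(1+\lambda)\ge\lambda-\lambda^2$ and $\log(1+\lambda p_e)\le\lambda p_e$, the product is at least $e^{\lambda M_S-\lambda^2n}$. Therefore $\E e^{\lambda M_S}\le e^{\lambda^2n}$.

On $\{R\nleftrightarrow R'\}$ we have $Q_{R\cup R'}=Q_R\cup Q_{R'}$. The intersection $Q_R\cap Q_{R'}$ consists of all pairs between $C(R)$ and $C(R')$, and these are closed. So on this event
\[
w(C(R),C(R'))=M_{R\cup R'}-M_R-M_{R'} .
\]
H\"older's inequality with three equal exponents and $\lambda=\pm3\theta$ completes the proof.
\end{proof}

\subsection{Growing the clusters}

\begin{lemma}\label{lem:growth}
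Let $\cI$ be an increasing event depending on $\omega$. For $R\subseteq V$, $x\in V$ and $t\ge0$,
\[
\Pp\big(x\in\cN_t(C(R)),\,\cI\big)\le e^t\,\Pp\big(x\in C(R),\,\cI\big).
\]
\end{lemma}
\begin{proof}
For $D\subseteq V$ put $g(D)=\Pp(D\cap C(R)\ne\emptyset,\,\cI)$. By the symmetry of $d_\tau$ and its independence of $\omega$, the left side equals $\E g(\cN_t(\{x\}))$. The generator $\mathcal L$ of the ball process satisfies
\[
\mathcal Lg(D)=\sum_{z\in D,\,y\notin D}p_{zy}\,\Pp(F_{zy}),
\qquad
F_{zy}=\{D\cap C(R)=\emptyset,\ y\in C(R)\}\cap\cI .
\]
On $F_{zy}$ the pair $zy$ is closed. Let $F_{zy}^+$ be the set of configurations obtained from $F_{zy}$ by opening it. Then
\[
p_{zy}\Pp(F_{zy})=(1-p_{zy})\Pp(F_{zy}^+)\le\Pp(F^+_{zy}),
\]
and $F^+_{zy}\subseteq\{D\cap C(R)\neq\emptyset\}\cap\cI$.

On $F^+_{zy}$, some open path from $R$ to $D$ exists, and every such path first enters $D$ through $zy$. Hence the events $F^+_{zy}$ are disjoint, and $\mathcal Lg\le g$. It follows that $\E g(\cN_t(\{x\}))\le e^tg(\{x\})$.
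\end{proof}

The next lemma converts collisions into weight. For disjoint sets $S_1,\dots,S_q$, write $D_i=\bigcup_{j\ne i}S_j$ and
\[
a_i(S_1,\dots,S_q)=\E\,w\big(\cN_t^{V\setminus D_i}(S_i),D_i\big),
\]
where the expectation is over $\tau$.

\begin{lemma}\label{lem:jensen}
We have $\Pp\big(d_\tau(S_i,S_j)>t\text{ for all }i\ne j\big)\ge\exp(-t\sum_ia_i)$.
\end{lemma}
\begin{proof}
Condition on the lengths inside $V\setminus D_i$, which determine $B=\cN_t^{V\setminus D_i}(S_i)$. If every pair between $B$ and $D_i$ has length greater than $t$, then $d_\tau(S_i,D_i)>t$. This has conditional probability $e^{-tw(B,D_i)}$. By Jensen's inequality, $\Pp(d_\tau(S_i,D_i)>t)\ge e^{-ta_i}$. These $q$ events are increasing in $\tau$, so Harris's inequality applies.
\end{proof}

\begin{definition}
Let $W\subseteq V$, $m>0$, $q\ge2$, $t\ge1$ and $0<\beta\le1$. Call $S\subseteq V$ \emph{heavy} if $|S\cap W|\ge m$. We say that $\bp$ is \emph{$(W,m,q,t,\beta)$-colliding} if all disjoint heavy sets $S_1,\dots,S_q$ satisfy
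\[
\Pp\big(d_\tau(S_i,S_j)>t\text{ for all }i\ne j\big)\le e^{-\beta n}.
\]
\end{definition}

\begin{proposition}\label{prop:separate}
Suppose that $\bp$ is $(W,m,q,t,\beta)$-colliding, and put $\kappa=\beta e^{-t}/(qt)$. For any $R_1,\dots,R_q\subseteq V$, the event $\cE$ that $C(R_1),\dots,C(R_q)$ are disjoint and heavy has probability at most $e^{-\kappa^2n/36}$.
\end{proposition}
\begin{proof}
Assume $\Pp(\cE)>0$. On $\cE$, evaluate $a_i$ at $(C(R_1),\dots,C(R_q))$. Lemma~\ref{lem:jensen} gives $\sum_ia_i\ge\beta n/t$. So for some $i$,
\[
\E[a_i;\cE]\ge\frac{\beta n}{qt}\,\Pp(\cE).
\]
Fix this $i$ and put $R'=\bigcup_{j\ne i}R_j$.

Condition on the sets $C(R_j)$, $j\ne i$, taking values that are heavy, disjoint from each other and disjoint from $R_i$. Let $D=C(R')$ be their union and $U=V\setminus D$. The conditioning involves only pairs that meet $D$, so the pairs inside $U$ keep their original law. Moreover, $C(R_i)$ is the cluster of $R_i$ within $U$, and $\cE$ reduces to the increasing event that it is heavy. Apply Lemma~\ref{lem:growth} within $U$, multiply by $w(\{x\},D)$ and sum over $x\in U$. Averaging over the conditioning gives
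\[
\E[a_i;\cE]\le e^t\,\E[w(C(R_i),C(R'));\cE].
\]
Thus $\E[w(C(R_i),C(R'))\mid\cE]\ge\kappa n$. By Jensen's inequality and Lemma~\ref{lem:akn},
\[
\Pp(\cE)\,e^{\theta\kappa n}\le e^{9\theta^2n}.
\]
Take $\theta=\kappa/18$.
\end{proof}

\subsection{Robustness against deletions}

\begin{proposition}\label{prop:robust}
Suppose that $\bp$ is $(W,m,q,t,\beta)$-colliding. Put $\kappa=\beta e^{-2t}/(2qt)$ and $k=\lceil\kappa^{-5}\rceil$. With probability at least $1-2^qe^{-\kappa^2n/72}$, there is no partition $V=A_1\cup\dots\cup A_q$ such that
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item at most $n/k$ open edges join different parts, and
\item for each $i$, at least $2m$ vertices of $W$ lie in components of $\omega[A_i]$ of size at least $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal B$ be the event that such a partition exists. Obtain $\omega'$ from $\omega$ by deleting each edge independently with probability $\sigma=1/(4k)$. Its edge probabilities are $(1-\sigma)\bp$. Rescaling the lengths shows that these are $(W,m,q,2t,\beta)$-colliding.

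Fix $\omega\in\mathcal B$ and a partition as above. With probability at least $\sigma^{n/k}$, all edges between different parts are deleted. A vertex counted in (ii) lies in a tree of $\omega[A_i]$ with $k$ vertices, which survives with probability at least $3/4$. By Markov's inequality, with probability at least $1/2$, at least $m$ vertices of $W$ remain in components of $\omega'[A_i]$ of size at least $k$. These $q+1$ events are independent.

If they all occur, let $R_i$ contain one vertex from each component of $\omega'[A_i]$ of size at least $k$. Then $\sum_i|R_i|\le n/k$, and the clusters of $R_1,\dots,R_q$ in $\omega'$ are disjoint and heavy. Proposition~\ref{prop:separate} and \eqref{eq:count} give
\[
\Pp(\mathcal B)\,2^{-q}(4k)^{-n/k}\le(eqk)^{n/k}e^{-\kappa^2n/36}.
\]
Since $q\le1/\kappa$ and $\kappa<1/29$, we have $\log(4eqk^2)\le4+11\log(1/\kappa)\le2/\kappa$. Hence $k^{-1}\log(4eqk^2)\le2\kappa^4\le\kappa^2/72$, and the bound follows.
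\end{proof}

\section{Size of the giant and the 2-core}

We now prove Theorem~\ref{thm:structure}, whose hypotheses are in force throughout this section. Put $q=\lfloor1/\eps\rfloor+1$, so that $1/\eps<q\le1.1/\eps$.

\subsection{Collisions under weak expansion}

\begin{lemma}\label{lem:collide}
\begin{enumerate}[label=(\Alph*),itemsep=0pt]
\item The probabilities $\bp$ are $(V,\eps n,2,4/\delta,1)$-colliding.
\item There is $W\subseteq V$ with $|V\setminus W|<\eps n$ such that $\bp$ is $(W,\eps^2n,q,t,\eps^2/2)$-colliding, where $t=24(\eps/\delta)\log(1/\eps)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (A), apply Lemma~\ref{lem:birth} to $S_1$ with $a=\eps n$, $a'=(1-\eps)n$ and $b_i=b=\delta n$. Then $L\le1/\delta$. Except with probability $e^{-n}$, the ball of radius $4/\delta$ has more than $(1-\eps)n$ vertices, and so it meets $S_2$.

For (B), let $h=\delta/(2\eps)$. Let $X$ be maximal under inclusion among sets with $|X|<\eps n$ and $w(X,V\setminus X)\le h|X|$; the empty set qualifies. Put $W=V\setminus X$. We claim that
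\begin{equation}\label{eq:small}
w(D,W\setminus D)>h|D|\qquad\text{for all }D\subseteq W\text{ with }0<|D|\le\eps n .
\end{equation}
If $D$ violates this, the weight leaving $X\cup D$ is at most $h|X\cup D|$. Maximality gives $\eps n\le|X\cup D|<2\eps n$. That weight is then at most $2h\eps n=\delta n$, so $X\cup D$ is an $(\eps,\delta)$-cut, a contradiction.

Write $\ell=\log(1/\eps)$. Apply Lemma~\ref{lem:birth} to $S_j\cap W$ inside $W$, with $a=\eps^2n$, $a'=\eps n$, $b_i=hi$ and $b=h\eps^2n$. Here $L\le(1+\ell)/h\le2\ell/h$. So the ball of radius $t/2=6\ell/h$ has more than $\eps n$ vertices, except with probability $e^{-\eps^2n}$. If all $q$ balls are this large, two of them intersect. Finally, $qe^{-\eps^2n}\le e^{-\eps^2n/2}$ by \eqref{eq:range}.
\end{proof}

Apply Proposition~\ref{prop:robust} in both cases, with constants $\kappa_A,k_A$ and $\kappa_B,k_B$. Using $\delta\le\eps\le1/10$, and $t\le e^t$ in the second case, we get
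\[
\kappa_A=\frac{\delta}{16}e^{-8/\delta}\ge e^{-10/\delta},
\qquad
\kappa_B\ge\frac{\eps^3}{8}e^{-3t}\ge\eps^{76\eps/\delta}\ge e^{-18/\delta}.
\]
Thus $k_A\le2e^{50/\delta}$ and $k_B\le2\eps^{-380\eps/\delta}$, and \eqref{eq:range} implies
\begin{equation}\label{eq:sizes}
k_A\le\eps^2n,\qquad K\ge2k_B/\eps^2,\qquad n\ge2qk_B/\eps^2 .
\end{equation}
It also implies that the two failure probabilities sum to at most $\exp(-e^{-400/\delta}n)$. From now on we fix $\omega$ with the following two properties, and argue deterministically.

\begin{enumerate}[label=(\Alph*),itemsep=2pt]
\item No partition of $V$ into two parts, crossed by at most $n/k_A$ open edges, leaves in each part $2\eps n$ vertices in components of size at least $k_A$.
\item No partition of $V$ into $q$ parts, crossed by at most $n/k_B$ open edges, leaves in each part $2\eps^2n$ vertices of $W$ in components of size at least $k_B$.
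\end{enumerate}
In both statements, components are taken within the parts.

\subsection{The giant component}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(a)]
First consider the components with size in $[k_B,k_A)$. Each has at most $\eps^2n$ vertices. Suppose that together they contain at least $3q\eps^2n$ vertices of $W$. We can then greedily form $q$ groups of them, each with between $2\eps^2n$ and $3\eps^2n$ vertices of $W$. Adding all other components to the first group contradicts (B). So these components have at most $3q\eps^2n+\eps n\le5\eps n$ vertices in total.

Next consider the components of size at least $k_A$. By (A), they cannot be split into two groups with $2\eps n$ vertices each. If $|\Cmax|\ge2\eps n$, the others therefore have fewer than $2\eps n$ vertices in total. If $|\Cmax|<2\eps n$, greedy grouping shows that all of them together have fewer than $6\eps n$ vertices. Since $K\ge k_B$, the two bounds give (a).
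\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(c)]
Suppose that $\Cmax=A\cup A'$ is a partition with $|A|,|A'|\ge3\eps n$, crossed by fewer than $\eps n/k_A$ edges. Every component of $\omega[A]$ meets a crossing edge. So fewer than $\eps n$ vertices of $A$ lie in components of $\omega[A]$ smaller than $k_A$, and likewise for $A'$. The partition $(V\setminus A',A')$ contradicts (A). Finally, $\eps/k_A\ge e^{-400/\delta}$.
\end{proof}

\subsection{The trees outside the 2-core}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(b)]
By Lemma~\ref{lem:forest} it suffices to bound $Y=Y_K$, which is partitioned into $j\le n/K$ descending paths. List the vertices of $Y$ one path after another, in order along each path. Cut the list into $q$ intervals, each containing at least $\lfloor|Y\cap W|/q\rfloor$ vertices of $W$. Put the $i$th interval in $A_i$. Put each vertex outside $Y\cup\Ctwo$ that has an ancestor in $Y$ in the same part as its nearest such ancestor. Put all remaining vertices in $A_1$.

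An edge between different parts must join a vertex of $Y$ to its parent. So it either lies just above the top of one of the $j$ paths, or is one of the at most $q-1$ path edges at which the list was cut. By \eqref{eq:sizes},
\[
k_B(j+q)\le\eps^2n .
\]
In particular, there are at most $n/k_B$ crossing edges.

The paths have been split into at most $j+q$ subpaths, each inside one part. Those with fewer than $k_B$ vertices cover at most $\eps^2n$ vertices in total. So each part has at least $\lfloor|Y\cap W|/q\rfloor-\eps^2n$ vertices of $W$ in components of size at least $k_B$. By (B), this number is less than $2\eps^2n$. Hence $|Y\cap W|\le4q\eps^2n\le5\eps n$, and $|Y|\le6\eps n$.
\end{proof}

\section{Robustness of Algorithm 1}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Work on the event of Theorem~\ref{thm:structure}, which fails with probability at most $\eps/2$. By (b),
\begin{equation}\label{eq:entire}
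|\Ctwo|\le|Z_K|\le|\Ctwo|+6\eps n .
\end{equation}
By (a) and (b), all but $17\eps n$ vertices of $Z_K\cap\Lambda_K$ lie in the 2-core of $\Cmax$, which is connected. Conversely, $\Ctwomax\subseteq Z_K\cap\Lambda_K$ unless $|\Ctwomax|<K$. Therefore
\begin{equation}\label{eq:giant}
|\Ctwomax|-\eps n\le|Z_K\cap\Lambda_K|\le|\Ctwomax|+17\eps n .
\end{equation}
By Hoeffding's inequality, the two outputs are within $\eps$ of $|Z_K|/n$ and $|Z_K\cap\Lambda_K|/n$ respectively, except with probability $4e^{-2T\eps^2}\le\eps/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
The case $p=0$ is trivial. For $p>0$ and each $\eps$, condition on $G_n$ and apply Theorem~\ref{thm:structure}. For every sufficiently large fixed $K$, the bounds \eqref{eq:entire} and \eqref{eq:giant} hold whp.

Membership in $Z_K$ and $\Lambda_K$ is determined by a ball of radius $K+1$. So the densities of $Z_K$ and $Z_K\cap\Lambda_K$ in $G_n(p)$ converge in probability to the probabilities that $o$ lies in the corresponding sets of $G(p)$. Indeed, their conditional means given $G_n$ converge by local convergence. Their conditional variances vanish because two uniform vertices are whp at distance more than $2K+2$.

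As $K\to\infty$, the set $Z_K$ in $G(p)$ decreases to the 2-core, and $Z_K\cap\Lambda_K$ decreases to its intersection with the infinite clusters. A ray that starts in the 2-core lies in the 2-core, so this intersection is the union of the infinite components of the 2-core. Letting $K\to\infty$ and then $\eps\to0$ proves both limits. For $p<1$, Theorem~\ref{thm:entire} and Markov's inequality can replace \eqref{eq:entire}, without any expansion.

The algorithm of \cite{BZ} inspects the largest ball around $v$ with at most $K'$ vertices. It counts $v$ towards $\Ctwo$ if this ball is consistent with $v\in\Ctwo$, and towards $\Ctwomax$ if in addition the component of $v$ has more than $K'$ vertices. Fix $K$ as above. By local convergence, for $K'\ge K$ large the inspected ball contains the ball of radius $K+1$ for all but $\eps n$ vertices, whp. Outside these vertices, the first counted set lies between $\Ctwo$ and $Z_K$, and the second lies between $\Ctwo\cap\Lambda_{K'+1}$ and $Z_K\cap\Lambda_K$. Now use \eqref{eq:entire}, \eqref{eq:giant} and Hoeffding's inequality as before.
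\end{proof}

\appendix

\section{Size of the entire 2-core: proof of Theorem~\ref{thm:entire}}

For $k\ge20$, let $\Xi_k$ be the sum of $p_e$ over pairs joining two distinct components of size at least $k$. Splitting these components at random into two groups shows that there are sets $R\nleftrightarrow R'$ of representatives with $|R|+|R'|\le n/k$ and $w(C(R),C(R'))\ge\Xi_k/2$. By Lemma~\ref{lem:akn} and \eqref{eq:count},
\[
\E e^{\theta\Xi_k/2}\le(2ek)^{n/k}e^{9\theta^2n}.
\]
Take $\theta=\frac13\sqrt{\log(2ek)/k}\le\frac16$. Jensen's inequality gives $\E\Xi_k\le12n\sqrt{\log(2ek)/k}$.

Closing a bridge with at least $k$ vertices on each side produces a pair counted by $\Xi_k$. Since $p_e/(1-p_e)\le p_e/\eta$, the expected number of such bridges is at most $\E\Xi_k/\eta$.

Now let $k\le K$, and discard the top $k$ vertices of each path in Lemma~\ref{lem:forest}. For every remaining vertex of $Y_K$, the edge to its parent is such a bridge. Therefore
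\[
\E|Z_K\setminus\Ctwo|\le\frac{kn}{K}+\frac{12n}{\eta}\sqrt{\frac{\log(2ek)}{k}} .
\]
Choose $k=\lceil(\eta^{-2}K^2\log K)^{1/3}\rceil$. If this is less than $20$ or more than $K$, the claimed bound is trivial. \qed

\section{Optimality: proof of Theorem~\ref{thm:lower}}

\subsection{The number of queries}

Fix $p<1$ so close to one that $p^4>3/4$ and that percolation on the torus $\mathbb Z_m^2$ has whp a component containing $3/4$ of the vertices. The latter is a standard consequence of the Peierls estimate; see \cite{Grimmett}. Whp $3/4$ of the vertices also lie on open unit squares. So the 2-core of this component contains at least half of the torus.

\medskip\noindent{\bf Construction.}
Let $c_1>0$ be the absolute constant found below, and put
\[
s=\Big\lfloor\frac{pc_1\eps}{2\delta}\Big\rfloor,\qquad
r=\Big\lfloor\frac16\log_2\frac1\eps\Big\rfloor,\qquad
\rho=3p^{sr/2},\qquad
M=\lfloor\rho^{-1/4}\rfloor .
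\]
If $c$ is small enough, then
\[
2p^s\le p^{s/2}\le\tfrac12,\qquad sM^2\rho\le\tfrac12,\qquad M/10\ge(1/\eps)^{c\eps/\delta}.
\]

Let $H$ be a cubic graph on $N$ vertices with girth greater than $2r+1$ and edge expansion at least an absolute constant $h_0>0$. Such graphs exist for arbitrarily large $N$. Greedy selection gives at least $N/(3\cdot8^r)$ vertices at mutual distances greater than $3r$. For large $N$, take a subset $Z$ of them with
\[
\frac{N}{4\cdot8^r}\le|Z|=sM^2j^2\le\frac N3
\]
for some integer $j$. Let $\hat H$ be obtained by subdividing each edge of $H$ into a path of length $s$.

Let $\Gamma$ consist of $j^2$ disjoint tori of side $sM$ in the case of $G$, and of one torus of side $sMj$ in the case of $G'$. In both cases $\Gamma$ has $s|Z|$ vertices. Cut its rows into aligned segments of $s$ vertices, and join the first vertex of each segment to its own vertex of $Z$. Together with $\hat H$, this defines $G$ and $G'$. They have maximum degree $5$ and $n\le2sN$ vertices, and $|\Gamma|\ge\sqrt\eps\,n/8$.

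\medskip\noindent{\bf Expansion.}
Partition the vertices into connected cells of size at most $4s$, one for each $v\in H$. The cell of $v$ contains $v$ and its segment, if it has one. The interior of each subdivided edge goes to the cell of one of its ends.

Given a set $A$, let $b$ be the number of cells meeting both $A$ and $A^c$, and let $a$ be the number of cells inside $A$. After complementing, we may assume $a\le N/2$. Then $e(A,A^c)\ge b$ and $e(A,A^c)\ge h_0a-3b$, while $|A|\le4s(a+b)$. So both graphs have edge expansion at least $c_1/s$ for an absolute $c_1>0$. By the choice of $s$, they have no $(\eps,\delta/p)$-cut.

\medskip\noindent{\bf The components.}
The choice of $p$ gives $|\Ctwomax(G'(p))|\ge|\Gamma|/2\ge\sqrt\eps\,n/16$ whp.

In $G$, contract each torus, together with its $sM^2$ vertices of $Z$, to a point. The expected number of open paths in $\hat H$ from a given $z\in Z$ to other vertices of $Z$ is at most $\sum_{i>3r}3\cdot2^{i-1}p^{si}\le\rho$. Since $sM^2\rho\le1/2$, the expected number of open self-avoiding paths from any point is bounded by a geometric series, uniformly in $N$. The expected cluster size is therefore bounded, and $|\Cmax(G(p))|=o(n)$ whp.

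\medskip\noindent{\bf Indistinguishability.}
An algorithm making $1\le Q\le M/10$ queries sees only the percolated balls of radius $Q$ around at most $Q$ uniform vertices. As $N\to\infty$ these balls become independent, so it is enough to couple one ball at a time.

Identify the vertex sets of $G$ and $G'$ segment by segment. For $x\in\hat H$, let $B(x)$ be its ball of radius $sr$ in $\hat H$. An open path joins $x$ to the boundary of $B(x)$ with probability at most $3\cdot2^rp^{sr}\le\rho$.

For each vertex $x$ we define a rooted subgraph $G_x$. If $x\in\hat H$ and $B(x)$ misses $Z$, let $G_x=B(x)$. Otherwise, let $y=x$ if $x\in\Gamma$, and let $y$ be the torus neighbor of the unique vertex of $Z\cap B(x)$ if $x\in\hat H$. Then $G_x$ is the union of the following, with their attaching edges:
\begin{itemize}[itemsep=0pt]
\item the ball $B(x)$, if $x\in\hat H$;
\item the ball of radius $Q$ around $y$ in $\Gamma$;
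\item the balls $B(z)$ for all other $z\in Z$ attached to that torus ball.
\end{itemize}
The balls $B(\cdot)$ used here are disjoint, the $B(z)$ are isomorphic trees, and the torus ball does not wrap around. So $G_x$ is the same rooted graph in $G$ and in $G'$, and we use the same percolation on both copies.

There are at most $10Q^2$ balls $B(\cdot)$ in $G_x$. Unless one of them has an open path from its center to its boundary, the percolated ball of radius $Q$ around $x$ lies in $G_x$. The distinguishing advantage is thus at most $10Q^3\rho+o(1)\le1/100+o(1)$. This proves (a).

\subsection{The size of the graph}

Let $\ell=\lfloor1/(64\delta)\rfloor$, which is at least $1/\eps$ if $c$ is small. Take $4\ell$ layers of $m=2^\ell$ vertices each, so that $n=4\ell m\ge e^{c/\delta}$. Put $p_e=1$ inside the union of the first $\ell$ layers and inside the union of the last $\ell$ layers. Put $p_e=1/(4m)$ for all other pairs in consecutive layers, and $p_e=0$ otherwise.

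Let $\eps n\le|A|\le(1-\eps)n$, and let $x_i$ be the density of $A$ in layer $i$. Then
\[
w(A,A^c)\ge\frac m4\sum_i\big[x_i(1-x_{i+1})+x_{i+1}(1-x_i)\big].
\]
If all $x_i\le1/2$, the sum is at least $\frac12\sum_ix_i\ge2\ell\eps\ge1$. The case where all $x_i\ge1/2$ is symmetric. Otherwise $1/2$ lies between some $x_i$ and $x_{i+1}$, and that term is at least $1/2$. Hence $w(A,A^c)\ge m/8>\delta n$.

A path between the two cliques contains a subpath that starts in layer $\ell$, has length more than $2\ell$, and uses only pairs of probability $1/(4m)$. Each vertex is in at most $2m$ such pairs. The expected number of open subpaths of this kind is at most $m\sum_{i>2\ell}2^{-i}=2^{-\ell}$. This proves (b). \qed

\section{The $k$-core: proof of Theorem~\ref{thm:kcore}}

Put $d=k+1$ if $k\ge4$, and $d=3$ if $k=3$. We use standard properties of the uniformly random $(a,b)$-biregular bipartite graph, for fixed $a,b\ge2$ not both equal to $2$; see \cite{HLW,BDH}. It converges locally to the $(a,b)$-biregular tree. Whp its edge expansion is bounded away from zero. There is $\gamma\in(0,1)$ such that whp every set $S$ of at most $\gamma n$ vertices spans at most $1.1|S|$ edges.

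\medskip\noindent{\bf The sequence with a large $k$-core.}
Let $G'_n$ be a $(k+1,d)$-biregular graph with these properties, and let $F$ be the number of its edges deleted by percolation. Remove vertices of current degree less than $k$, one at a time. Suppose that at least $\gamma n/2$ are removed, and let $S$ consist of the first $\lceil\gamma n/2\rceil$. Let $S_+$ be the vertices of $S$ of degree $k+1$ in $G_n'$, and $S_0=S\setminus S_+$.

Each vertex of $S_+$ has at least two edges that are deleted or lead to earlier vertices of $S$. Each vertex of $S_0$ has at least one. So
\[
|S|+|S_+|\le1.1|S|+2F .
\]
The set $S_0$ is empty unless $k=3$. In that case each of its vertices has a deleted edge or a neighbor in $S_+$, so $|S_0|\le F+4|S_+|$. In both cases $|S|\le5|S_+|+F\le|S|/2+11F$, that is, $|S|\le22F$. If $p\ge p_0$ and $p_0$ is close enough to one, then $F<\gamma n/44$ whp, a contradiction. So whp the $k$-core has at least $n/2$ vertices.

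\medskip\noindent{\bf The sequence with no $k$-core.}
Let $J$ be odd. Put $d_j=k+1$ for odd $j$ and $d_j=d$ for even $j$. Take layers $V_1,\dots,V_{J+1}$, and join consecutive layers by independent uniformly random biregular graphs as follows. For $j\le J$, each vertex of $V_j$ has $k-1$ neighbors in $V_{j+1}$. For $2\le j\le J$, each vertex of $V_j$ has $d_j-k+1$ neighbors in $V_{j-1}$. Each vertex of $V_{J+1}$ has $d$ neighbors in $V_J$.

These degrees determine the ratios of the layer sizes. Up to layer $J$, the ratio $|V_{j+1}|/|V_j|$ equals $(k-1)/2$ if $k\ge4$, and alternates between $2$ and $1$ if $k=3$. In particular,
\begin{equation}\label{eq:layers}
\sum_{j\le i}|V_j|\le4|V_i|\quad(i\le J),\qquad|V_1|\le2^{-(J-1)/2}|V_J| .
\end{equation}

In any nonempty subgraph, a vertex of the lowest occupied layer has degree at most $k-1$. So the $k$-core is empty, for every $p$.

Every vertex of $V_j$ with $j\ge2$ has degree $d_j$. For fixed $J$, exploring a ball of fixed radius in the configuration model finds a cycle with probability $O(1/|V_1|)$. Let $|V_1|\to\infty$ through suitable multiples, and let $J\to\infty$ slowly. By \eqref{eq:layers}, we can choose realizations $G_n$ that converge locally to the $(k+1,d)$-biregular tree. We can also require that the $(k-1,d)$-biregular graph on $P=V_J\cup V_{J+1}$ has edge expansion at least some $h_0=h_0(k)>0$.

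It remains to check the expansion of $G_n$. Given a set $A$, complement it if necessary so that $|A\cap P|\le|P|/2$. Then $|A\cap P|\le e(A,A^c)/h_0$. Let $x_j$ be the density of $A$ in $V_j$, and let $e_j$ count the edges of the cut between $V_j$ and $V_{j+1}$. A uniform edge between these layers has uniformly distributed ends, so
\[
|x_j-x_{j+1}|\le\frac{e_j}{(k-1)|V_j|}.
\]
Together with \eqref{eq:layers}, this gives
\[
\sum_{j<J}x_j|V_j|
\le x_J\sum_{j<J}|V_j|+\sum_{i<J}\frac{e_i}{(k-1)|V_i|}\sum_{j\le i}|V_j|
\le4|A\cap P|+2e(A,A^c).
\]
Hence $|A|\le(5/h_0+2)\,e(A,A^c)$, and the edge expansion is bounded away from zero. \qed

\end{document}
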